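# Exact superstatistics for the local density of states of disordered wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** Superstatistical random matrix theory averages the Gaussian ensembles over a distribution of the mean level spacing, which has so far been postulated or fitted. Abul-Magd observed that one such distribution resembles the Altshuler–Prigodin distribution of the local density of states (LDOS) in a disordered wire. We replace this resemblance by an identity. At every level broadening, the Altshuler–Prigodin distribution is exactly an average of the LDOS distributions of the orthogonal, unitary or symplectic ensemble. In each case the parameter distribution is positive and unique, and we determine it. We also prove an exact identity for many-channel wires of any length with broken time-reversal symmetry, which covers the whole passage from chaos to localization.

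## I. INTRODUCTION

Superstatistics, introduced by Beck and Cohen [1], treats a complex system as a collection of cells that obey ordinary statistics with different values of an intensive parameter. In its application to random matrix theory (RMT), each cell is a Gaussian ensemble and the parameter is the mean level spacing $D$ [2]. A statistic of the system is then its Gaussian-ensemble value averaged over a distribution $f(D)$.

The formalism does not say what $f$ is. Reference [2] chose it by maximizing an entropy, and later work used $\chi^2$, inverse $\chi^2$ and log-normal families [3,4]. Abul-Magd [5] asked whether the theory of disordered conductors could supply it. He identified $1/D$ with the LDOS and found graphically that the maximum-entropy distribution is close to the one derived by Altshuler and Prigodin (AP) for a one-dimensional wire [6,7]. He therefore proposed the AP distribution as the parameter distribution.

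The LDOS distribution is known exactly for the Gaussian ensembles [8–10] and, through the $\sigma$ model, for thick wires in a magnetic field [11–14]. The closest earlier results that express a conductor as an average over random matrices concern vanishing broadening. There the wave-function intensity is a smooth envelope times a Porter–Thomas variable [15], and the statistics of delay times follow from those of the intensities [16]. At finite broadening the random-matrix distribution changes shape with $D$, and these scaling arguments no longer apply. To our knowledge, no exact superstatistical representation has been given in this regime. The main difficulty is to show that the weight is positive.

The purpose of this paper is to answer the question of Ref. [5] by deriving $f$. Section II formulates the problem and puts the random-matrix distributions in a suitable form. Section III proves that superstatistics is exact for the single-channel wire, with any of the three Dyson ensembles, and for the unitary many-channel wire of any length. Section IV gives the resulting spacing distribution, and Section V summarizes the results.

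## II. FORMALISM

### A. Superstatistical average of the LDOS

Let $\gamma$ be the level broadening. We shift and normalize the local Green function at energy $E+i\gamma/2$ to a variable $Z=\nu+iu$ with $\langle Z\rangle=1$, whose real part $\nu$ is the LDOS. Following Ref. [9], we put

$$\zeta=\frac{Z-1}{Z+1},\qquad R=|\zeta|^2,\qquad y=\frac{R}{1-R},\qquad q=y(1+y). \tag{1}$$

In all the systems considered here, the phase of $\zeta$ is uniform and independent of $y$. The law of $Z$ is therefore fixed by the tail probability $S(y)$ of the variable $y$. Since $y=[(\nu-1)^2+u^2]/4\nu$, the joint density of $\nu$ and $u$ is $-S'(y)/4\pi\nu^2$. Integration over $u$ gives

$$P(\nu)=\frac{1}{2\pi\nu^{3/2}}\int_{y_0}^\infty\frac{-S'(y)\,dy}{\sqrt{y-y_0}},\qquad y_0=\frac{(\nu-1)^2}{4\nu}. \tag{2}$$

This Abel transform is linear and one-to-one. The exponential tail $S=e^{-\alpha y}$ gives the AP distribution,

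$$P_{\rm AP}(\nu)=\sqrt{\frac{\omega}{2\pi}}\;\nu^{-3/2}\exp\left[\omega-\frac{\omega}{2}\left(\nu+\frac1\nu\right)\right],\qquad \alpha=2\omega . \tag{3}$$

The same tail describes the complex Green function inside a long wire. There $Z=2/(Z_L+Z_R)$, where the two halves contribute independent variables with exponential tails and uniform phases [7]. In each half $\nu$ is inverse Gaussian, and $u$ is Gaussian with variance proportional to $\nu$. Averaging the two preserves this form, and so does the inversion $\zeta\to-\zeta$.

For a large Gaussian ensemble with Dyson index $\beta=2b$, the tail depends only on

$$a=\pi\beta\gamma/D .$$

We denote it by $S_a$, and the corresponding LDOS distribution by $P_a$. The superstatistical prescription [2,5] reads $P(\nu)=\int f(D)P_{\pi\beta\gamma/D}(\nu)\,dD$. By Eq. (2), it is equivalent to

$$S(y)=\int_0^\infty S_a(y)\,dF(a), \tag{4}$$

where $F$ is the distribution function of $a$ induced by $f$.

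Here each cell has unit mean LDOS, as in a mixture of Gaussian ensembles with a common band width and different dimensions. This normalization is forced if the complex Green function is to be reproduced. Indeed, let $Z=\rho Z_0$, where $\rho>0$ is the mean LDOS of a cell and $Z_0$ is its normalized Green function. The mean-value property of analytic functions gives $\langle\zeta^2\rangle=\langle(\rho-1)^2/(\rho+1)^2\rangle$. For the conductor $\langle\zeta^2\rangle=0$, so $\rho=1$.

### B. The random-matrix distributions

For arbitrary $\beta$ we define $S_a$ as the large-$N$ limit in the circular $\beta$ ensemble. For $\beta=1,2,4$ this gives the LDOS distribution of the Gaussian ensembles GOE, GUE and GSE. In both models $\nu$ is a sum of Lorentzians with weights independent of the levels. The unfolded levels tend to the same sine process, and the weights tend to independent gamma variables of shape $b$. Levels more than $M$ spacings away contribute $O(1/M)$ in the mean, so the two limits coincide.

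We use the functions

$$k(a)=1-e^{-a},\qquad \kappa(a)=\frac{a\,\mathrm{Shi}(a/2)}{2\sinh(a/2)},\qquad \mathrm{Shi}(z)=\int_0^z\frac{\sinh v}{v}\,dv .$$

**Lemma.** *For $\beta=2$ and $\beta=4$, respectively,*

$$S^{(2)}_a(y)=e^{-ay}(1+ky),\qquad S^{(4)}_a(y)=(1-\kappa\,\partial_a)\,S^{(2)}_a(y). \tag{5}$$

*For $0<\beta<2$,*

$$S_a(y)=e^{-ay}\int_0^1(1+xy)^b\,d\mu_a(x). \tag{6}$$

*Here $\mu_a$ is the law at time $\sigma=a$ of the diffusion on $[0,1]$ with generator $\mathcal K/b\sigma$,*

$$\mathcal K=x^2(1-x)\,\partial_x^2+\left[(b-1)x^2+\sigma(1-x)\right]\partial_x, \tag{7}$$

*started from $x=0$ at time $\sigma_0$, in the limit $\sigma_0\to0$. The law $\mu_a$ is weakly continuous in $a$, and its mean satisfies $0<m_1(a)\le a/b$.*

Equations (5) are known [9]. The GOE distribution is known in quadratures [10], but that form does not display the positivity we need. The first step below is the radial version of the diffusion limit of Refs. [18].

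*Proof.* **Diffusion limit.** The spectral measure of the circular ensemble has independent, rotation-invariant Verblunsky coefficients [17]. Listed from last to first as $v_0,\dots,v_{N-1}$, they satisfy $|v_0|=1$ and $\mathrm{Prob}(|v_j|^2>x)=(1-x)^{bj}$. The Schur algorithm gives $\zeta=\zeta_{N-1}$, where

$$\zeta_0=rv_0,\qquad \zeta_j=r\,\frac{v_j+\zeta_{j-1}}{1+\bar v_j\zeta_{j-1}},\qquad r^2=e^{-a/bN}.$$

The phases are uniform, and $R_j=|\zeta_j|^2$ is a Markov chain on $[0,1]$ with

$$1-R_j/r^2=\frac{(1-R_{j-1})(1-|v_j|^2)}{|1+\bar v_j\zeta_{j-1}|^2}.$$

Put $\sigma=aj/N$. Uniformly for $\sigma\ge\sigma_0$ and up to $o(1/N)$, the increments have mean $(1-R)^2/bj-aR/bN$ and variance $2R(1-R)^2/bj$. Their fourth moment is $O(N^{-2})$. Hence every limit point of the chain on $[\sigma_0,a]$ is a diffusion [19] with generator

$$\frac1{b\sigma}\left\{R(1-R)^2\partial_R^2+\left[(1-R)^2-\sigma R\right]\partial_R\right\}. \tag{8}$$

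The drift is Lipschitz and the noise amplitude is Hölder-$\frac12$, so pathwise uniqueness holds. For two solutions driven by the same noise, the Yamada–Watanabe argument [20] shows that $\delta=\langle|R-R'|\rangle$ obeys

$$b\sigma\,\partial_\sigma\delta=-\big\langle|R-R'|\,(2-R-R'+\sigma)\big\rangle\le-\delta^2 .$$

Thus $\delta(a)\le b/\ln(a/\sigma_0)$. The limit $N\to\infty$ therefore exists. It can be computed by starting (8) from any law at $\sigma_0$ and letting $\sigma_0\to0$. We start from $S=e^{-\sigma_0y}$.

**Forward equation.** In the variable $y$, the forward equation of (8) is $b\sigma\,\partial_\sigma S=q(S''+\sigma S')$. With $S=e^{-\sigma y}U$ it becomes

$$b\sigma\,\partial_\sigma U=q\,(U''-\sigma U')+b\sigma yU,\qquad U|_{\sigma_0}=1. \tag{9}$$

It suffices to find a solution with $U(y=0)=1$ that is smooth on $y\ge0$ and has polynomially bounded derivatives. The flux then vanishes at both ends, so $\int|S'|\,dy$ cannot increase. Since $\int(-S')\,dy=1$, the density $-S'$ stays nonnegative. A probability solution of the forward equation of a well-posed diffusion is the law of that diffusion [19,21].

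**Solution.** For $\varphi=(1+xy)^b$, differentiation gives

$$q\,(\varphi_{yy}-\sigma\varphi_y)+b\sigma y\varphi=\mathcal K\varphi .$$

Both sides equal $b(b-1)x^2q(1+xy)^{b-2}+b\sigma y(1-x)(1+xy)^{b-1}$. For $b\le1$, the drift in Eq. (7) is $\sigma>0$ at $x=0$ and $b-1\le0$ at $x=1$, and the noise vanishes at both points. The diffusion therefore stays in $[0,1]$. By Itô's formula, $U=\langle\varphi\rangle$ solves Eq. (9).

Letting $\sigma_0\to0$ and using compactness gives Eq. (6). For $b<1$, expansion in $y$ determines all the moments $m_n$ of $\mu_a$, so the limit is unique. The moment equations give continuity in $a$. The first of them is

$$b\sigma\,m_1'=(b-1)m_2+\sigma(1-m_1).$$

Since $0\le m_2\le m_1$, it implies $0<m_1\le a/b$. For $b=1$ it gives $m_1=k$, which is the first formula in (5).

For $b=2$, insert $U=1+c_1y+c_2q$ in Eq. (9). This gives $c_1'=1-c_1$ and $2\sigma c_2'=(2-\sigma)c_2+\sigma c_1$. In the limit $\sigma_0\to0$ we obtain $c_1=k$ and $c_2=ae^{-a/2}\mathrm{Shi}(a/2)=k\kappa$. The second formula in (5) follows from

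$$-\partial_aS_a^{(2)}(y)=k(a)\,q\,e^{-ay}. \tag{10}$$

This completes the proof. ∎

## III. DISTRIBUTION OF LOCAL DENSITY OF STATES

### A. Single-channel wire

For $0<b<1$, the Stieltjes representation of a fractional power [22] reads

$$(x+1/y)^b=x^b+\frac{\sin\pi b}{\pi}\int_x^\infty\frac{(\lambda-x)^b\,d\lambda}{\lambda(1+\lambda y)} .$$

The Lemma can therefore be written as

$$y^{-b}S_a(y)=e^{-ay}\left[C(a)+\int_0^\infty e^{-zy}J_a(z)\,dz\right], \tag{11}$$

where

$$C(a)=\int x^b\,d\mu_a,\qquad J_a(z)=\frac{\sin\pi b}{\pi}\int d\mu_a(x)\int_x^\infty\frac{(\lambda-x)^b}{\lambda^2}\,e^{-z/\lambda}\,d\lambda\le\frac{z^{b-1}}{\Gamma(b)} .$$

Equation (11) also holds for $\beta=2$, with $C=k$ and $J_a=1$, and for $\beta=4$, with $C=k\kappa$ and $J_a=k+k\kappa+z$. In every case $C$ is continuous and positive, and $J_a\ge0$.

**Theorem 1.** *Let $0<\beta\le2$ or $\beta=4$, and let $\alpha=2\omega>0$. There is exactly one probability distribution $F$ on $(0,\infty)$ such that*

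$$P_{\rm AP}(\nu)=\int P_a(\nu)\,dF(a)\qquad\text{for all }\nu>0. \tag{12}$$

*It vanishes below $\alpha$. Above $\alpha$ it has a density $g$, which is the unique solution of*

$$C(w)\,g(w)+\int_\alpha^wJ_a(w-a)\,g(a)\,da=\frac{(w-\alpha)^{b-1}}{\Gamma(b)} \tag{13}$$

*and is given by the convergent iteration of this equation. At the edge, $g(a)\sim(a-\alpha)^{b-1}/[\Gamma(b)C(\alpha)]$. In closed form, for $a\ge\alpha$,*

$$1-F(a)=\frac{e^\alpha-1}{e^a-1}\qquad(\beta=2), \tag{14}$$

$$1-F(a)=\frac{e^\alpha-1}{e^a-1}+\int_\alpha^a\frac{(e^\alpha-1)\,e^w}{(e^w-1)^2}\,\frac{\mathrm{Shi}^2(w/2)}{\mathrm{Shi}^2(a/2)}\,dw\qquad(\beta=4). \tag{15}$$

*Proof.* By Eqs. (2) and (3), Eq. (12) is equivalent to $e^{-\alpha y}=\int S_a(y)\,dF(a)$.

**Existence for $\beta=2,4$.** Let $h>0$ increase to infinity and let $\phi$ be smooth and bounded. Integrating $(\phi/h)'$ gives

$$\phi(w)=\int_w^\infty\left[\phi-\frac{h}{h'}\,\phi'\right](a)\;\frac{h(w)h'(a)}{h(a)^2}\,da . \tag{16}$$

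The last factor is a probability density with tail $h(w)/h(a)$. For $h=e^a-1$ and $\phi=e^{-ay}$, we have $h/h'=k$, so the bracket is $S_a^{(2)}$. Setting $w=\alpha$ proves (14). For $h=\mathrm{Shi}^2(a/2)$ and $\phi=S_a^{(2)}$, we have $h/h'=\kappa$, so the bracket is $S_a^{(4)}$. Composing the two averages proves (15).

**Existence for $0<\beta<2$.** The Lévy representation of a fractional power [22] turns Eq. (6) into

$$S_w(y)=e^{-wy}\left[1+\int_0^\infty(1-e^{-zy})\,n(w,z)\,dz\right],\qquad n(w,z)=\frac{b\,z^{-1-b}}{\Gamma(1-b)}\int x^be^{-z/x}\,d\mu_w(x). \tag{17}$$

The kernel $n$ is nonnegative and is bounded by $bz^{-1-b}/\Gamma(1-b)$. Moreover, $\int z\,n\,dz=b\,m_1(w)\le b$.

We regard $n(w,z)$ as the rate of jumps from $w$ to $w+z$. Keeping only jumps larger than $\epsilon$ gives a Markov process with the bounded generator

$$Q_\epsilon\phi(w)=\int_\epsilon^\infty[\phi(w+z)-\phi(w)]\,n(w,z)\,dz .$$

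Start this process at $\alpha$, and let $F_\epsilon$ be its law at an independent exponential time of unit mean. The resolvent identity states that

$$\phi(\alpha)=\int(\phi-Q_\epsilon\phi)\,dF_\epsilon$$

for bounded $\phi$. For $\phi(w)=e^{-wy}$, Eq. (17) shows that the integrand is $S_w(y)+O(y\epsilon^{1-b})$, uniformly in $w$.

The laws $F_\epsilon$ live on $[\alpha,\infty)$ and have mean at most $\alpha+b$. A subsequence therefore converges to a probability distribution $F$ as $\epsilon\to0$. Since $S_w(y)$ is bounded and continuous in $w$, we obtain $e^{-\alpha y}=\int S_w(y)\,dF(w)$.

**Uniqueness.** Let $F$ be any solution. Because $S_a(y)\ge e^{-ay}$, weight below $\alpha$ would make the average decay more slowly than $e^{-\alpha y}$. Hence there is none.

Multiply the identity by $y^{-b}$, use Eq. (11), and invert the Laplace transform. For $w\ge\alpha$ this gives

$$C(w)\,dF(w)+\left[\int_{a<w}J_a(w-a)\,dF(a)\right]dw=\frac{(w-\alpha)^{b-1}}{\Gamma(b)}\,dw .$$

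Both terms on the left are nonnegative. Thus $F$ has a density $g(w)\le(w-\alpha)^{b-1}/[\Gamma(b)C(w)]$, which obeys Eq. (13). This is a Volterra equation of the second kind with a bounded or weakly singular kernel. Its locally integrable solution is unique and is given by iteration. The bound on $g$ makes the integral term $o((w-\alpha)^{b-1})$ at the edge, which gives the stated asymptotics. ∎

The theorem has three consequences.

*The parameter distribution has a sharp edge.* It vanishes for $D>D_{\max}=\pi\beta\gamma/\alpha$ and behaves as $(D_{\max}-D)^{\beta/2-1}$ just below that value. The distributions used in Refs. [2–5] all extend to arbitrarily large $D$, so none of them satisfies Eq. (12). In particular, the AP distribution is not its own parameter distribution. The identification $\nu=1/D$ leaves out the fluctuations of the LDOS within each cell.

*Strong broadening restores ordinary RMT.* The mean of $a-\alpha$ is bounded uniformly in $\alpha$. This was shown above for $\beta<2$. For $\beta=2,4$ it follows from Eq. (16), because $k$ and $\kappa$ are bounded. Hence $D/D_{\max}\to1$ in probability as $\alpha\to\infty$.

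*Weak broadening gives a simple law.* For $\beta=1,2,4$, as $\alpha\to0$, the ratio $B=D/D_{\max}=\alpha/a$ converges in distribution to the density

$$\frac\beta2\,(1-B)^{\beta/2-1},\qquad 0<B<1. \tag{18}$$

For $\beta=2,4$ this can be read from Eqs. (14) and (15).

For $\beta=1$, the theorem says that $B\cdot(ay)$ is a unit exponential variable. Equation (6), concavity and $m_1\le a/b$ give $S_a(v/a)\le(1+v)e^{-v}$, so $ay$ is tight uniformly in $a$. Small values of $B$ therefore give small values of the product. When $B$ is bounded below, $a\to0$, and $ay$ tends to a gamma variable of shape $b+1$ [23]. Any limit of $B$ thus has moments $\langle B^n\rangle=n!\,\Gamma(b+1)/\Gamma(b+1+n)$, which are those of (18).

### B. Many-channel wire

We now consider a closed thick wire with broken time-reversal symmetry, described by the one-dimensional $\sigma$ model. We take two published results as the definition of this model. They are written here in the variables $t=(1+\lambda_1)/2\ge1$ and $\xi=(1+\lambda)/2\in[0,1]$, where $\lambda_1$ and $\lambda$ are Efetov's coordinates.

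First, the local Green function is determined by the order-parameter function $Y$ through [11,14]

$$S(y)=-q\,\frac{\partial}{\partial y}\int_0^1\frac{Y(1+y,\xi)}{1+y-\xi}\,d\xi . \tag{19}$$

Second, $Y=Y_{\ell_1}Y_{\ell_2}$ at a point whose distances from the two ends are $\ell_1$ and $\ell_2$, measured on the scale of the localization length. Here $Y_\ell$ is the bounded solution of the transfer-matrix equation [12,13]

$$\partial_\ell Y=(t-\xi)^2\left[\partial_t\frac{t(t-1)}{(t-\xi)^2}\partial_t+\partial_\xi\frac{\xi(1-\xi)}{(t-\xi)^2}\partial_\xi\right]Y-c\,(t-\xi)\,Y, \tag{20}$$

with $Y_0=1$ and $Y_\ell(1,1)=1$. The constant $c$ is proportional to $\gamma$. For a finite wire with mean level spacing $\Delta$, one has $c(\ell_1+\ell_2)=2\pi\gamma/\Delta$. For infinite length, Skvortsov and Ostrovsky [13] found

$$Y_\infty=2\sqrt{c\xi}\,I_1(2\sqrt{c\xi})\,K_0(2\sqrt{ct})+2\sqrt{ct}\,K_1(2\sqrt{ct})\,I_0(2\sqrt{c\xi}). \tag{21}$$

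To state the result, we introduce the diffusion on $a>0$, $0<\xi<1$ with generator

$$\mathcal G=a^2\partial_a^2+\left[a^2(2\xi-1)+2a-c\right]\partial_a+\xi(1-\xi)\partial_\xi^2+\left[1-2\xi+2a\xi(1-\xi)\right]\partial_\xi . \tag{22}$$

Let $\Phi_\ell(a,\xi)$ be the probability that, started from $(a,\xi)$, it has not reached $a=0$ by time $\ell$. Escape to $a=\infty$ counts as survival. For $\ell=\infty$ we define instead

$$\Phi_\infty(a,\xi)=\int_0^a\left(\frac{\xi\psi'(\xi)}{v}+\frac{c\,\psi(\xi)}{v^2}\right)e^{-v\xi-c/v}\,dv,\qquad\psi(\xi)=I_0(2\sqrt{c\xi}). \tag{23}$$

**Theorem 2.** *Let $c>0$ and $0\le\ell_1,\ell_2\le\infty$, with $\ell_1+\ell_2>0$. Each $\Phi_\ell(\cdot,\xi)$ is a probability distribution function. Let $\Phi(\cdot,\xi)$ be the convolution of those for $\ell_1$ and $\ell_2$. Then*

$$F(a)=\frac{a}{e^a-1}\int_0^1e^{a\xi}\,\Phi(a,\xi)\,d\xi \tag{24}$$

*is a probability distribution function, and the LDOS distribution of the wire is exactly $\int P_a(\nu)\,dF(a)$, where $P_a$ is the GUE distribution. No other $F$ has this property.*

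*Proof.* **Infinite length.** Put $\mathcal E=e^{-a\xi-c/a}$. Using $(\xi\psi')'=c\psi$, one finds

$$\partial_a\Phi_\infty=(a\xi\psi'+c\psi)\,\mathcal E/a^2\ge0,\qquad\partial_\xi\Phi_\infty=\psi'\mathcal E\ge0. \tag{25}$$

The integral representation of the $K$-Bessel functions shows that $\int e^{-a(t-\xi)}\,d_a\Phi_\infty$ equals (21). At $t=\xi$ this is 1, by the Wronskian identity. Therefore

$$e^{-c/a}=\Phi_\infty(a,0)\le\Phi_\infty(a,\xi)\le1.$$

By Eq. (25), the terms of $\mathcal G\Phi_\infty$ containing $a$-derivatives sum to $\mathcal E[\xi\psi'-(1-\xi)(a\xi\psi'+c\psi)]$. The remaining terms sum to its negative, so $\mathcal G\Phi_\infty=0$. Along the diffusion, $\Phi_\infty$ is then a martingale with values in $[0,1]$ that vanishes at $a=0$. Optional stopping yields

$$\Phi_\ell\ge\Phi_\infty\ge e^{-c/a}. \tag{26}$$

**Monotonicity.** The two coordinates in Eq. (22) have independent noises. Each noise amplitude depends only on its own coordinate and is locally Hölder-$\frac12$. The drift of $a$ increases with $\xi$, and the drift of $\xi$ increases with $a$.

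Run two copies with the same noises from points with $a\le a'$ and $\xi\le\xi'$. Stop them when either first coordinate reaches $0$ or $M$. For $\delta=\langle(a-a')_++(\xi-\xi')_+\rangle$, the Yamada–Watanabe argument and the monotone drifts give $\delta(\ell)\le K_M\int_0^\ell\delta$, with a constant $K_M$. Hence $\delta=0$ and the order is preserved.

Letting $M\to\infty$, we see that the upper copy survives whenever the lower one does. So $\Phi_\ell$ is nondecreasing in both $a$ and $\xi$. By Eq. (26), it is a distribution function in $a$.

**Identification of $Y_\ell$.** We claim that

$$Y_\ell(t,\xi)=\int e^{-a(t-\xi)}\,d_a\Phi_\ell=(t-\xi)\int_0^\infty e^{-a(t-\xi)}\,\Phi_\ell\,da . \tag{27}$$

The operator $\mathcal G$ is elliptic in the interior. The edges $\xi=0,1$ are not reached, since near them $\xi$ or $1-\xi$ behaves as a two-dimensional squared Bessel process. Hence $\Phi_\ell$ is a smooth solution of $\partial_\ell\Phi=\mathcal G\Phi$. It tends to 1 as $\ell\to0$. For $\ell>0$ it tends to 0 as $a\to0$, where the drift is $-c$ and the noise vanishes.

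For $\chi=e^{a\xi}\Phi_\ell$ the equation becomes

$$\partial_\ell\chi=a^2\chi_{aa}+(2a-a^2-c)\chi_a-a\chi+c\xi\chi+\partial_\xi\,\xi(1-\xi)\,\partial_\xi\chi .$$

Multiply by $e^{-at}$ and integrate by parts in $a$, using a smooth cutoff. No boundary terms remain, because $\chi e^{-at}$ vanishes at $a=0$ and decays exponentially. For $\Psi=\int\chi e^{-at}da$ we obtain

$$\partial_\ell\Psi=\left[\partial_t\,t(t-1)\,\partial_t+\partial_\xi\,\xi(1-\xi)\,\partial_\xi-c(t-\xi)\right]\Psi ,$$

first weakly and then, by interior regularity, classically. The differential part of this operator annihilates $1/(t-\xi)$. It follows that $(t-\xi)\Psi$ solves Eq. (20).

This solution lies in $[0,1]$ and has initial value 1. By Eq. (26), it tends to 1 at the corner $t=\xi=1$, uniformly in $\ell$. The diffusion generated by the differential part of Eq. (20) does not escape to infinity, since its coefficients grow at most linearly. Near each edge it again behaves as a two-dimensional squared Bessel process, so it can leave the domain only through the corner. The Feynman–Kac formula then shows that the bounded solution with these data is unique. This proves Eq. (27).

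**The parameter distribution.** Equation (27) holds for the product $Y$ with the convolution $\Phi$ in place of $\Phi_\ell$. Convolution preserves stochastic order, so $\Phi$ is nondecreasing in both variables.

Equation (24) averages $\Phi(a,\xi)$ over the probability density $ae^{a\xi}/(e^a-1)$, which shifts toward larger $\xi$ as $a$ grows. Hence $F$ is nondecreasing. Also $F(0+)=0$, and $F(\infty)=1$ by Eq. (26).

Inserting Eq. (27) in Eq. (19) and using Eq. (10), we find

$$S(y)=q\int_0^\infty e^{-ay}\,k(a)F(a)\,da=\int S_a^{(2)}(y)\,dF(a). \tag{28}$$

The second equality holds for any distribution $F$ on $(0,\infty)$. Thus $S/q$ is the Laplace transform of $kF$, which proves uniqueness. ∎

The two limits of Eq. (24) are explicit. For a short wire, $\ell\to0$ at fixed $c\ell$, the coordinate $a$ moves deterministically with velocity $-c$. Then $F$ becomes a step at $a=2\pi\gamma/\Delta$, so that $f(D)=\delta(D-\Delta)$ and the GUE is recovered. At the end of a semi-infinite wire, integration by parts with Eq. (25) gives

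$$F(a)=\frac{e^a\,\Phi_\infty(a,1)-I_0(2\sqrt c)\,e^{-c/a}}{e^a-1}. \tag{29}$$

The two terms in Eq. (23) are generalized inverse Gaussian laws for $a\propto1/D$. The exponential form proposed in Ref. [5] thus appears as an ingredient of the exact answer.

## IV. NEAREST-NEIGHBOR-SPACING DISTRIBUTION

Once $F$ is fixed by the LDOS, the spacing distribution of the superstatistical ensemble has no further free parameter. We weight the cells as in Ref. [5] and use the Wigner surmise for $\beta=1$. At unit mean spacing,

$$p(s)=\frac\pi2\,\Lambda^2s\int_\alpha^\infty a^2\exp\left(-\frac\pi4\Lambda^2a^2s^2\right)g(a)\,da,\qquad\Lambda=\int_\alpha^\infty\frac{g(a)}{a}\,da, \tag{30}$$

where $g$ solves Eq. (13) with $b=1/2$. This is the counterpart of Eq. (16) of Ref. [5], with the derived weight in place of the assumed one.

As $\alpha\to\infty$, the distribution (30) tends to the Wigner surmise. As $\alpha\to0$, Eq. (18) gives the limiting distribution

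$$p(s)=\frac{\pi s}{6}\int_0^{3/2}\frac{e^{-\pi s^2/4v^2}}{v^2\sqrt{1-2v/3}}\,dv . \tag{31}$$

Substituting $v=s/\tau$ shows that $p(0+)=\pi/6$, so level repulsion disappears in this limit.

These formulas describe the superstatistical ensemble. They are not claimed for the spectrum of the wire, since Theorems 1 and 2 concern the Green function at one point and one energy. We have not compared them with data.

## V. SUMMARY AND CONCLUSION

The theory of disordered conductors does determine the parameter distribution of superstatistical RMT. The Altshuler–Prigodin distribution is exactly an average of random-matrix LDOS distributions, with a unique positive weight, at every broadening. This holds for the three Dyson ensembles and for all $0<\beta\le2$. The weight is given by Eqs. (13)–(15), and its sharp edge distinguishes it from all the earlier choices.

Within the unitary $\sigma$ model, the LDOS of a many-channel wire is an exact GUE superstatistics for every length, position and broadening. Its weight, Eq. (24), evolves from a delta function in the chaotic limit to an explicit Bessel form in the localized limit.

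In both cases the weight depends on the broadening at which the conductor is probed. We have not treated other values of $\beta>2$, or many-channel wires with orthogonal or symplectic symmetry.
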